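# Homogeneous laws of voter models with heterozygosity selection: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturm and Swart determined the homogeneous invariant laws of three voter models in which rare types have an advantage, and of their parity preserving duals. Under additional assumptions they also proved convergence to these laws. We give a short proof of their theorem that treats a model and its dual together. Unbounded growth of the surviving dual process, which was the hardest step, is obtained from the rank of a system of linear equations modulo 2. The proof does not need the additional assumptions.

## 1. Introduction and main results

### 1.1. The models

This paper gives a new proof of the main theorem of Sturm and Swart [10, Theorem 3]. That theorem concerns three Markov processes $X=(X_t)_{t\ge0}$ on $\{0,1\}^{\mathbb Z^d}$ that depend on a competition parameter $\alpha\in[0,1]$. They reduce to voter models at $\alpha=1$.

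Put $B_L:=\{-L,\dots,L\}^d$. Fix $d,R\ge1$ with $(d,R)\ne(1,1)$, and let $\mathcal N:=B_R\setminus\{0\}$. Given a configuration $x$ and a site $i$, let $f$ be the fraction of sites $j\in i+\mathcal N$ with $x(j)\ne x(i)$.

**Definition 1** (The three models). The spin $x(i)$ flips at rate $\alpha f+(1-\alpha)f(1-f)$ in the *neutral Neuhauser–Pacala model* [8], and at rate $\alpha f+(1-\alpha)1_{\{f>0\}}$ in the *affine voter model*. In the *rebellious voter model*, for which $d=1$ and $R=2$, it flips at rate
$$
\alpha\big(1_{\{x(i-1)\ne x(i)\}}+1_{\{x(i)\ne x(i+1)\}}\big)
+(1-\alpha)\big(1_{\{x(i-2)\ne x(i-1)\}}+1_{\{x(i+1)\ne x(i+2)\}}\big).
$$

### 1.2. Duality

We add configurations modulo 2. We write $\underline0,\underline1$ for the constant configurations and $\delta_i:=1_{\{i\}}$. The number of ones in $x$ is $|x|$, and $x$ is *finite* if $|x|<\infty$. The number of nearest-neighbor edges on which $x$ is not constant is $|\nabla x|$. If $x$ or $y$ is finite, we put $\langle x,y\rangle:=\sum_i x(i)y(i) \bmod 2$.

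A *move at $i$* is a pair $(i,\Delta)$, where $\Delta\subset B_R$ has even cardinality. It occurs at a rate $r(\Delta)\ge0$, and it acts on $X$ and on the *dual process* $Y$ by the linear maps
$$
x\mapsto x+\langle x,1_{i+\Delta}\rangle\,\delta_i
\qquad\text{and}\qquad
y\mapsto y+y(i)\,1_{i+\Delta},
\tag{1.1}
$$
respectively. The models of Definition 1 correspond to the following rates, all other rates being zero.

- *Neuhauser–Pacala:* $r(\{0,j\})=\alpha/|\mathcal N|$ and $r(\{j,k\})=(1-\alpha)/|\mathcal N|^2$ for distinct $j,k\in\mathcal N$.
- *Affine:* $r(\Delta)=(1-\alpha)2^{1-|\mathcal N|}$ for every even $\Delta\subset B_R$, increased by $\alpha/|\mathcal N|$ if $\Delta=\{0,j\}$ with $j\in\mathcal N$. (If $x$ is not constant on $i+B_R$, then exactly half of the $2^{|\mathcal N|}$ moves at $i$ flip $x(i)$.)
- *Rebellious:* $r(\pm\{0,1\})=\alpha$ and $r(\pm\{1,2\})=1-\alpha$.

The two maps in (1.1) are adjoint. With superscripts denoting initial states, this gives the standard cancellative duality [3]
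$$
\mathbb E\big[(-1)^{\langle X^x_t,y\rangle}\big]=\mathbb E\big[(-1)^{\langle x,Y^y_t\rangle}\big]
\qquad(x\text{ or }y\text{ finite}).
\tag{1.2}
$$
Started in the product law with intensity $1/2$, the processes $X$ and $Y$ converge in law (see Section 3.1). The limits $\nu_X^{1/2}$ and $\nu_Y^{1/2}$ are their *odd upper invariant laws*. We also use the following terminology from [10].

**Definition 2** (Laws). A law $\mu$ on $\{0,1\}^{\mathbb Z^d}$ is *homogeneous* if it is translation invariant, *coexisting* if $\mu(\{\underline0,\underline1\})=0$, and *nonzero* if $\mu(\{\underline0\})=0$.

**Definition 3** (Survival and stability). The process $X$ *survives* if $\mathbb P[X^x_t\ne\underline0\ \forall t\ge0]>0$ for some finite $x$. The process $Y$ *survives* if $\mathbb P[Y^y_t\ne\underline0\ \forall t\ge0]>0$ for some finite $y$ with $|y|$ even. It is *stable* if the one-particle state is positively recurrent for $Y$ viewed modulo translations.

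### 1.3. Results

Below, $X$ is any of the three models, $Y$ is its dual, and $0\le\alpha<1$.

**Theorem 1** (Homogeneous invariant laws).

(a) *Suppose that $Y$ survives. Then $X$ has exactly one homogeneous coexisting invariant law, namely $\nu_X^{1/2}$. For every homogeneous coexisting initial law, $\mathbb P[X_t\in\cdot\,]\Rightarrow\nu_X^{1/2}$ as $t\to\infty$.*

(b) *Suppose that $X$ survives. Then $Y$ has exactly one homogeneous nonzero invariant law, namely $\nu_Y^{1/2}$. For every homogeneous nonzero initial law, $\mathbb P[Y_t\in\cdot\,]\Rightarrow\nu_Y^{1/2}$ as $t\to\infty$.*

This contains [10, Theorem 3]. There, convergence in (a) is proved when $\alpha>0$ and $Y$ is not stable, and convergence in (b) when $\alpha>0$ and $d\ge2$. Those conditions serve to make the finite process grow. Our proof shows that survival alone does this.

**Theorem 2** (Extinction versus unbounded growth). *Let $N\ge1$.*

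(a) *If $Y$ survives, then $\mathbb P[0<|Y^y_t|<N]\to0$ as $t\to\infty$ for every finite $y$, even or odd.*

(b) *If $X$ survives, then $\mathbb P[0<|\nabla X^x_t|<N]\to0$ as $t\to\infty$ for every finite $x$.*

If $Y$ is stable, then $\mathbb P[|Y_t^{\delta_0}|=1]$ has a positive limit. Part (a) therefore answers Question Q2 of [10] for $\alpha<1$.

**Corollary 3** (Stability implies extinction). *If $Y$ is stable, then $Y$ does not survive.*

## 2. Methods and discussion

### 2.1. Earlier proofs

The use of duality to classify homogeneous invariant laws is classical for additive systems; see Harris [5]. Bramson, Ding and Durrett [1] adapted it to a cancellative system. One needs a *parity estimate*, saying that $\langle X_1,y\rangle$ is almost a fair coin when $y$ is large. One also needs to know that $Y^y_t$ is probably either empty or large at late times.

In [10], the parity estimate (Lemmas 7 and 8 and Corollary 9 there) rests on a local nonsingularity property, whose verification is omitted (Lemma 16). This estimate is also used by Latz and Swart [6]. Growth of $Y$ at fixed times takes all of [10, Section 3.4]. An induction on the number of particles, through five auxiliary statements, yields growth in Cesàro mean. An aperiodicity argument inspired by Handjani [4], together with a coupling of sums of exponential variables, then removes the time average.

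Cox and Perkins [2], also building on [4], prove growth for irreducible duals when $\limsup_t\mathbb P[X^{\delta_0}_t(0)=1]>0$. They verify this condition for a class of voter model perturbations by comparison with oriented percolation.

### 2.2. The present proof

We describe part (a). It is easy to see that $Y$ becomes empty or large at a *stopping time*, and this is how uniqueness is proved in [10]. We observe that the same argument gives convergence, provided the probability that $X_t$ is constant on a large box stays small at late times (Proposition 7).

By uniqueness, $\nu_X^{1/2}$ is coexisting, so the product law with intensity $1/2$ has this property. Now condition on the graphical representation. The event that $X_t$ is constant on a box becomes a system of linear equations in $X_0$. If its rank is $\kappa$, then its probability is $2^{-\kappa}$ at intensity $1/2$ and at most $(2/3)^\kappa$ at intensity $1/3$. Hence the product law with intensity $1/3$ has the property too, and the process started in it converges to $\nu_X^{1/2}$. By duality, this convergence says that
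$$
\mathbb E\big[3^{-|Y_t^y|};\,Y_t^y\ne\underline0\big]\longrightarrow0,
$$
which is growth at fixed times. This argument replaces [10, Section 3.4].

Linearity also shortens the parity estimate. A product of linear maps along a path (Lemma 4) takes the place of local nonsingularity, and a convexity inequality takes the place of the decoupling argument in [10, Lemma 8].

### 2.3. Discussion

Several ingredients are borrowed. Producing independent parities by isolating parts of the graphical representation is an idea of [1], also used in [2, 10]. From [10] we take the stopping time, the use of an outermost particle to show that it is finite, and the observation that the size of $X$ must be measured by $|\nabla X|$. The bound $(2/3)^\kappa$ is known in random matrix theory as Odlyzko's lemma [9]; see [7] for finite fields. As far as we know, its use to derive growth from survival is new.

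For the rebellious voter model, stability of $Y$ is the same as interface tightness, and survival of $Y$ is equivalent to coexistence [10]. Thus Corollary 3 says that interface tightness implies noncoexistence for this model. Swart [11] proved this implication for a larger class of models, assuming that the equilibrium number of interface particles has finite mean. The separate results of [10] on the rebellious voter model with small $\alpha$ (Theorems 4 and 5 there) are neither used nor reproved here.

### 2.4. Outline

Section 3.1 introduces notation that covers parts (a) and (b) at once. The parity estimate is proved in Section 3.2 and uniqueness in Section 3.3. Section 3.4 completes the proofs of Theorems 1 and 2. We take only the graphical construction and the duality (1.2) from the literature.

## 3. Homogeneous invariant laws

### 3.1. Generalities

Let $e_1,\dots,e_d$ be the standard unit vectors and put $e_{d+1}:=e_1$. Since $\alpha<1$ and $(d,R)\ne(1,1)$, all three models satisfy
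$$
r\big(\pm\{e_k,\ e_k+e_{k+1}\}\big)>0\qquad(k=1,\dots,d).
\tag{3.1}
$$
For $d=1$ this reads $r(\pm\{1,2\})>0$. We use no other property of the rates.

Each of $X$ and $Y$ is constructed by attaching independent Poisson clocks to the moves and applying (1.1) when they ring [3, 12]. Given the clocks, each spin at time $t$ is a linear function of finitely many initial spins. Started in a finite state, each process is a nonexplosive Markov chain on the finite configurations.

Let $(Z,W):=(X,Y)$ for part (a) of the theorems, and $(Z,W):=(Y,X)$ for part (b). We start $Z$ in a homogeneous law and $W$ in a finite state $w$.

The *cells* of $X$ are the nearest-neighbor edges $\{i,j\}$, and the cells of $Y$ are the singletons $\{i\}$. A cell $c$ of a process is *active* in a state $z$ of that process if $\langle z,1_c\rangle=1$. Let $\|w\|$ be the number of active cells in a state $w$ of $W$. Thus $\|w\|=|w|$ if $W=Y$, and $\|w\|=|\nabla w|$ if $W=X$. For finite $w$, we have $\|w\|=0$ if and only if $w=\underline0$.

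Let $T_L$ be the set of states of $Z$ with no active cell contained in $B_L$. As $L\to\infty$, these cylinder sets decrease to a set $T$, which is $\{\underline0,\underline1\}$ if $Z=X$ and $\{\underline0\}$ if $Z=Y$. The elements of $T$ are traps for $Z$. We call a law $\mu$ *nontrivial* if $\mu(T)=0$, or equivalently if $\mu(T_L)\to0$.

Write $\mu_t$ for the law of $Z_t$ when $Z_0$ has law $\mu$, and put
$$
\hat\mu(w):=\int\mu(dz)\,(-1)^{\langle z,w\rangle}\qquad(w\text{ finite}).
$$
The integrands span the local functions. Hence $\hat\mu$ determines $\mu$, and pointwise convergence of these transforms is equivalent to weak convergence. By (1.2),
$$
\hat\mu_t(w)=\mathbb E\big[\hat\mu(W^w_t)\big].
\tag{3.2}
$$

Finally, let $\pi^p$ be the law of $\sum_c\xi_c1_c$, where $c$ runs over the cells of $W$ and the $\xi_c$ are independent Bernoulli variables with mean $p$. This law is homogeneous, and
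$$
\hat\pi^p(w)=(1-2p)^{\|w\|}.
\tag{3.3}
$$
In particular $\hat\pi^{1/2}(w)=1_{\{w=\underline0\}}$, so $\pi^{1/2}$ is the product law with intensity $1/2$ in both cases. By (3.2), $\hat\pi^{1/2}_t(w)=\mathbb P[W^w_t=\underline0]$, which is nondecreasing in $t$. Therefore $\pi^{1/2}_t$ converges weakly to a homogeneous invariant law $\nu:=\nu_Z^{1/2}$, and
$$
\hat\nu(w)=\lim_{t\to\infty}\mathbb P[W^w_t=\underline0]=\mathbb P[W^w_t=\underline0\text{ for some }t\ge0].
\tag{3.4}
$$

### 3.2. A parity estimate

Fix $L\ge1$ and put $\Lambda:=B_{L+2R}$. Moves at sites of $B_{L+R}$ involve only spins in $\Lambda$. Let $X^\Lambda$ be the Markov chain on $\{0,1\}^\Lambda$ obtained from $X$ by keeping only these moves.

**Lemma 4** (Both parities occur). *Let $x,y\in\{0,1\}^\Lambda$. Suppose that $x$ is not constant on $B_L$ and that $y$ is not identically zero on $B_L$. If $X^\Lambda_0=x$, then $\langle X^\Lambda_1,y\rangle$ takes both values with positive probability.*

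*Proof.* Choose an edge in $B_L$ on which $x$ is not constant. By (3.1), it has the form $i_0+\Delta_0$ with $r(\Delta_0)>0$ and $i_0\in B_{L+R}$. Choose a nearest-neighbor path $i_0,\dots,i_m$ in $B_{L+R}$ with $y(i_m)=1$. Again by (3.1), for $1\le l\le m$ there is a set $\Delta_l$ with $r(\Delta_l)>0$ that contains $i_{l-1}-i_l$.

Let $M_l$ be the linear map by which $(i_l,\Delta_l)$ acts on $X^\Lambda$, and let $I$ be the identity. Then $(M_0+I)x=\delta_{i_0}$ and $(M_l+I)\delta_{i_{l-1}}=\delta_{i_l}$, so
$$
\big\langle (M_m+I)\cdots(M_0+I)\,x,\ y\big\rangle=1.
$$
Expanding the product gives $2^{m+1}$ terms $\langle x',y\rangle$, where each $x'$ is obtained from $x$ by a subsequence of the chosen moves. In particular, $\mathbb P[X^\Lambda_1=x']>0$. An even number of equal terms would sum to zero, so both values occur. $\square$

**Lemma 5** (Parity estimate). *For each $L\ge1$ there is a $\theta_L\in(0,1)$ such that, for all homogeneous $\mu$ and all finite $w$,*
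$$
|\hat\mu_1(w)|\le\mu(T_L)+\theta_L^{\|w\|}.
\tag{3.5}
$$

*Proof.* We may assume $w\ne\underline0$. The active cells of $w$ cover at least $\|w\|/(2d)$ sites. Among these sites, choose a maximal collection $i_1,\dots,i_n$ for which the boxes $i_k+B_{L+3R}$ are disjoint. Then $n\ge\|w\|/K$, where $K:=2d\,|B_{2L+6R}|$, and every $i_k+B_L$ contains an active cell of $w$.

Fix a state $z$ of $Z$. Call $k$ *good* if $i_k+B_L$ also contains an active cell of $z$, and let $G(z)$ be the number of good $k$. We claim that
$$
\big|\mathbb E\big[(-1)^{\langle Z^z_1,w\rangle}\big]\big|\le\gamma^{G(z)}
\tag{3.6}
$$
for some $\gamma\in(0,1)$ that does not depend on $z$ or $w$.

Put $(x,y):=(z,w)$ if $Z=X$, and $(x,y):=(w,z)$ if $Z=Y$. By (1.2), the expectation in (3.6) equals $\mathbb E[(-1)^{\langle X^x_1,y\rangle}]$ in both cases. For good $k$, the restrictions of $x$ and $y$ to $i_k+\Lambda$ satisfy the hypotheses of Lemma 4, up to translation. That lemma concerns finitely many pairs, so there is a $\rho<1$ that bounds $|\mathbb E[(-1)^{\langle X^\Lambda_1,y\rangle}]|$ for all of them.

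Let $J$ be the set of good $k$ for which no clock at a site of the shell $i_k+(B_{L+3R}\setminus B_{L+R})$ rings during $[0,1]$. The good indices belong to $J$ independently, each with the same probability $\varepsilon=\varepsilon(L)\in(0,1)$.

Condition on the clocks in all shells. For $k\in J$, no move up to time 1 involves both $i_k+\Lambda$ and its complement. Inside $i_k+\Lambda$, the process is thus a translate of $X^\Lambda$, driven by the clocks in $i_k+B_{L+R}$, and these clocks have no effect outside $i_k+\Lambda$. Consequently $(-1)^{\langle X^x_1,y\rangle}$ is a product of conditionally independent signs: one for each box $i_k+\Lambda$ with $k\in J$, and one for the rest of the lattice. Its conditional mean is at most $\rho^{|J|}$ in absolute value. Taking expectations proves (3.6) with $\gamma:=1-\varepsilon+\varepsilon\rho$.

By convexity, $\gamma^G\le(1-G/n)+\gamma^n$ for $0\le G\le n$. By homogeneity, $\int(1-G/n)\,d\mu=\mu(T_L)$. Integrating (3.6) therefore gives (3.5) with $\theta_L:=\gamma^{1/K}$. $\square$

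### 3.3. Uniqueness

For finite $w$ and $N\ge1$, let
$$
\tau_N:=\inf\{t\ge0:\ W^w_t=\underline0\ \text{ or }\ \|W^w_t\|\ge N\}.
$$

**Lemma 6** (Growth at a stopping time). *The time $\tau_N$ is almost surely finite.*

*Proof.* A move at $i$ changes $Y$ only if $i$ is occupied, and it changes $X$ only if $i+B_R$ contains an active edge. So the total jump rate of $W$ in a state $w$ is at most $b\|w\|$ for some constant $b$.

Let $w\ne\underline0$ be finite, let $j$ be the lexicographically largest site with $w(j)=1$, and put $\Delta:=\{e_1,e_1+e_2\}$. (Recall that $e_2=e_1$ if $d=1$.)

- If $W=Y$, the move $(j,\Delta)$ fills two empty sites, so it increases $\|w\|$ by 2.
- If $W=X$, put $i:=j+e_1+e_2$. Since $i-\Delta=\{j,j+e_2\}$, the move $(i,-\Delta)$ flips $w(i)$. The site $i$ and all its neighbors are lexicographically larger than $j$, so this increases $\|w\|$ by $2d$.

By (3.1), both moves have rate at least some constant $a>0$. Hence, from any state with $0<\|w\|<N$, with probability at least $ae^{-b}/N$ the next jump occurs within time $1/N$ and increases $\|w\|$. It follows that $\mathbb P[\tau_N\le1]$ is bounded away from zero, uniformly in the initial state. The Markov property now gives the claim. $\square$

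**Proposition 7** (Convergence criterion). *If $\mu$ is homogeneous and*
$$
\lim_{L\to\infty}\ \limsup_{t\to\infty}\ \mu_t(T_L)=0,
\tag{3.7}
$$
*then $\mu_t\Rightarrow\nu$ as $t\to\infty$.*

*Proof.* Fix a finite $w$ and write $\tau=\tau_N$. By (3.2) and the strong Markov property,
$$
\hat\mu_t(w)=\mathbb E\big[\hat\mu_{t-(t\wedge\tau)}(W^w_{t\wedge\tau})\big].
$$
Consider the integrand when $t\ge\tau+1$. If $W^w_\tau=\underline0$, it equals 1. Otherwise, Lemma 5 applied to the homogeneous law $\mu_{t-\tau-1}$ bounds its absolute value by $\mu_{t-\tau-1}(T_L)+\theta_L^N$. Since $\tau<\infty$ almost surely and the integrand is bounded, the reverse Fatou lemma gives
$$
\limsup_{t\to\infty}\big|\hat\mu_t(w)-\mathbb P[W^w_{\tau_N}=\underline0]\big|
\le\limsup_{t\to\infty}\mu_t(T_L)+\theta_L^N.
\tag{3.8}
$$
A path of $W$ that reaches $\underline0$ visits only finitely many states. So by (3.4), $\mathbb P[W^w_{\tau_N}=\underline0]\uparrow\hat\nu(w)$ as $N\to\infty$. Letting first $N\to\infty$ and then $L\to\infty$ in (3.8), we obtain $\hat\mu_t(w)\to\hat\nu(w)$. $\square$

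**Corollary 8** (Uniqueness). *If $W$ survives, then $\nu$ is nontrivial, and $Z$ has no other homogeneous nontrivial invariant law.*

*Proof.* Every homogeneous nontrivial invariant law satisfies (3.7), and hence equals $\nu$. It remains to show that such a law exists.

By survival and (3.4), $\hat\nu(w)<1$ for some finite $w$, with $|w|$ even if $W=Y$. For this $w$ we have $\langle z,w\rangle=0$ for all $z\in T$. Hence $\nu(T)<1$. Since $T$ consists of translation invariant traps, $\nu$ conditioned on the complement of $T$ is homogeneous, nontrivial and invariant. $\square$

### 3.4. Growth and convergence

The next lemma transfers condition (3.7) from $\pi^{1/2}$ to $\pi^{1/3}$.

**Lemma 9** (Rank comparison). *For all $t\ge0$ and $L\ge1$,*
$$
\pi^{1/3}_t(T_L)\le\sqrt{\pi^{1/2}_t(T_L)}.
$$

*Proof.* Start $Z$ in $\sum_c\xi_c1_c$, as in the definition of $\pi^p$, with the $\xi_c$ independent of the clocks. Given the clocks, the event $\{Z_t\in T_L\}$ says that finitely many linear forms in finitely many of the $\xi_c$ vanish. These forms do not depend on $p$. Let $\kappa$ be their rank.

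By Gaussian elimination, the event prescribes $\kappa$ of the variables as functions of the others. Its conditional probability is therefore $2^{-\kappa}$ if $p=1/2$, and at most $(2/3)^\kappa\le2^{-\kappa/2}$ if $p=1/3$. Averaging over the clocks and using Jensen's inequality, we get
$$
\pi^{1/3}_t(T_L)\le\mathbb E[2^{-\kappa/2}]\le\sqrt{\mathbb E[2^{-\kappa}]}=\sqrt{\pi^{1/2}_t(T_L)}.\qquad\square
$$

*Proof of Theorem 2.* Assume that $W$ survives. Since $\pi^{1/2}_t\Rightarrow\nu$ and $T_L$ is a cylinder set, Lemma 9 gives
$$
\limsup_{t\to\infty}\pi^{1/3}_t(T_L)\le\sqrt{\nu(T_L)}.
$$
By Corollary 8, the right-hand side tends to zero as $L\to\infty$. Proposition 7 now shows that $\pi^{1/3}_t\Rightarrow\nu$. By (3.2), (3.3) and (3.4), for every finite $w$,
$$
3^{-N}\,\mathbb P[0<\|W^w_t\|<N]
\le\mathbb E\big[3^{-\|W^w_t\|};\,W^w_t\ne\underline0\big]
=\hat\pi^{1/3}_t(w)-\mathbb P[W^w_t=\underline0]
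\underset{t\to\infty}{\longrightarrow}0.\qquad\square
$$

*Proof of Theorem 1.* The statements about invariant laws are Corollary 8. To prove convergence, let $\mu$ be homogeneous and nontrivial, and let $w$ be finite. By (3.2), $\hat\mu_{t+1}(w)=\mathbb E[\hat\mu_1(W^w_t)]$. Lemma 5 then gives, for all $L,N\ge1$,
$$
\big|\hat\mu_{t+1}(w)-\mathbb P[W^w_t=\underline0]\big|
\le\mathbb P[0<\|W^w_t\|<N]+\theta_L^N+\mu(T_L).
$$
Let $t\to\infty$, using Theorem 2, then let $N\to\infty$, and finally let $L\to\infty$. By (3.4), we obtain $\hat\mu_t(w)\to\hat\nu(w)$. Hence $\mu_t\Rightarrow\nu$. $\square$
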